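\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}

\begin{document}

\title{What Genomes Reveal about Coalescent Processes Near Time Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of the genealogy of a large sample can be learned from its DNA. For $\Lambda$-coalescents with recombination, regularly varying with index $\alpha\in(1,2]$, we find the first order asymptotics of the entropy of the genealogy, the entropy of the data and their mutual information. Long genomes reveal the fraction $\alpha/2$ of the information in the genealogy, whatever the mutation and recombination rates. For Kingman's coalescent the fraction tends to one exactly when the genome has length at least $n^{1-o(1)}$, where $n$ is the sample size. We also show that a linear time rule recovers the exact set of descendants of almost every recombination event.
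\end{abstract}

\section{Introduction}
\subsection{Statement of the main results}

Kingman's coalescent \cite{Kin82} and the $\Lambda$-coalescents of \cite{Pit99,Sag99} are the basic models for the ancestry of a sample at one locus. When the sample is large, nearly all mergers take place near time zero, and this regime is by now well understood. The number and the sizes of the blocks are studied in \cite{BBS08,BBL10}. Evans \cite{Eva00} viewed the coalescent as a random ultra--metric space, and \c{S}eng\"ul \cite{Sen17} obtained the scaling limits of small balls in this space.

A genealogy is never observed, however. One observes mutations, and in a recombining genome the tree changes from locus to locus \cite{Hud83,GM97}. A great deal of effort goes into inferring these trees from large samples \cite{RHGS14,KWW19,SFSM19}, and one would like to know how much any method can achieve.

The known answers are discouraging. In small samples many recombination events leave no trace \cite{HK85,Ste86}. Myers \cite{Mye03} computed the probability that a single event is detectable. In the work closest to ours, Hayman, Ignatieva and Hein \cite{HIH23} computed the probability that the whole topology is recoverable, for two loci and non-interacting recombination cycles. They found that it falls quickly as the sample grows, even without recombination. We are not aware of any result which quantifies the part of the genealogy that large samples do determine.

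In this paper we compute that part. The reason why it is large lies in the geometry near time zero. A ball of radius $t$ has mass about $t^{1/(\alpha-1)}$, and it persists along a stretch of genome of length about $1/t$. A recent merger thus has very few mutations of its own, but it is witnessed by a long stretch of shared older ones.

We now define the model. Let $\Lambda$ be a probability measure on $[0,1]$. Following \cite{Sen17}, we call $\Lambda$ SRV$(\alpha)$, for $\alpha\in(1,2)$, if it has a density asymptotic to a positive multiple of $p^{1-\alpha}$ as $p\to0$. The SRV$(2)$ case is $\Lambda=\delta_0$, which gives Kingman's coalescent. Fix $\rho,\theta>0$ and let the genome be $[0,L]$. The \emph{ancestral recombination graph} starts from $n$ lineages, the samples $[n]=\{1,\dots,n\}$, and evolves backwards in time as follows.
\begin{itemize}
\item When there are $b$ lineages, any given $k\geq2$ of them merge at rate $\int p^{k-2}(1-p)^{b-k}\Lambda(dp)$.
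\item Each lineage recombines at rate $\rho L$, splitting into a left and a right parent.
\item Each lineage is hit by a mutation at rate $\theta L$.
\end{itemize}
(In genetics our $\rho$ and $\theta$ are usually written $\rho/2$ and $\theta/2$.) Recombinations and mutations are called \emph{marks}. Each mark $v$ has an independent uniform locus $x_v\in[0,L]$.

The \emph{$x$-lineage} of a sample is the path which, at a recombination $v$, takes the left parent if $x<x_v$ and the right parent otherwise. Let $\delta_x(i,j)$ be the time at which the $x$-lineages of $i$ and $j$ meet. For every $x$ this is the Evans metric of a $\Lambda$-coalescent on $[n]$. Its closed balls are called \emph{clades}, and the set $T_x$ of all clades is the \emph{local tree} at $x$.

For a mark $v$, let $A_v$ be the set of samples whose $x_v$-lineage passes through $v$. The mark is \emph{visible} if $A_v$ is neither empty nor $[n]$. Let $R$ and $S$ be the numbers of visible recombinations and visible mutations. If $\ell_n$ is the expected total branch length at one locus and
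\[
V:=L\ell_n,
\]
then $\E R=\rho V$ and $\E S=\theta V$. We have $\ell_n\sim2\log n$ when $\alpha=2$, and $\ell_n\asymp n^{2-\alpha}$ when $\alpha<2$.

At a visible recombination $v$ the local tree changes by pruning the clade $A_v$ and regrafting it. The \emph{genealogy} $G$ consists of $T_0$ and the list, from left to right, of the pairs $(A_v,T_{x_v})$ for these $v$. The \emph{data} $D$ is the list, from left to right, of the sets $A_v$ for the visible mutations. This is the genotype matrix of the infinite sites model, with one row per sample and one column per mutation. Both $G$ and $D$ are discrete random variables. We write $H$ for Shannon entropy, with natural logarithms, and $I(G;D)=H(G)-H(G\mid D)$ for mutual information.

\begin{thm}\label{thm:main}
Let $\Lambda$ be SRV$(\alpha)$ with $\alpha\in(1,2]$, and let $\rho,\theta>0$. Suppose that $L=L_n\geq1$ and $\log L/\log n\to\gamma\in[0,\infty]$. Set
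\[
g=\min\Big\{1,\frac{\gamma}{\alpha-1}\Big\},\qquad
m=\begin{cases}1&\text{if }\alpha<2,\\ 1/2&\text{if }\alpha=2.\end{cases}
\]
Then as $n\to\infty$, up to errors which are $o((n+V)\log n)$,
\begin{align*}
H(G)&=(n+2m\rho V)\log n,\\
H(D)&=\big(gn+m(\alpha\rho+\theta)V\big)\log n,\\
I(G;D)&=(gn+m\alpha\rho V)\log n.
\end{align*}
\end{thm}

The mutation rate does not appear in the last formula. Taking ratios gives the following.

\begin{cor}\label{cor:fraction}
In the setting of Theorem \ref{thm:main},
\[
\frac{I(G;D)}{H(G)}\to\begin{cases}\gamma/(\alpha-1)&\text{if }\gamma<\alpha-1,\\ \alpha/2&\text{if }\gamma>\alpha-1.\end{cases}
\]
For Kingman's coalescent the ratio tends to $1$ if and only if $\gamma\geq1$. If moreover $L\log n/n\to\infty$, then
\[
H(G)\sim I(G;D)\sim2\rho L\log^2n,\qquad H(D)\sim(2\rho+\theta)L\log^2n.
\]
\end{cor}

Thus in the standard model long genomes determine all but a vanishing fraction of the information in the genealogy, however small $\theta/\rho$ may be. This does not say that any one local tree can be recovered exactly. The formula for $H(D)$ is the limit of lossless compression for genotype data. Tree sequence encodings \cite{KEM16,KWW19} describe the data by about $n+R+S$ records of $O(\log n)$ bits each. Theorem \ref{thm:main} shows that when $\gamma>0$ no encoding is shorter by more than a constant factor.

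Let us explain the number $\alpha/2$ for $\alpha<2$. To describe a recombination one names the clade which moves and the place where it lands, at a cost of $\log n$ each. The data reveal both. They locate the breakpoint only to within a bounded distance, though, and there are about $n^{2-\alpha}$ breakpoints per unit length. Their order is lost, and it accounts for $(2-\alpha)\log n$ out of $2\log n$.

Our second result shows that, apart from their order, the moving clades can be read off the data exactly. Let
\begin{equation}\label{eq:w}
w=n^{(\alpha-1)/2}\quad\text{if }\alpha<2,\qquad w=(\log n)^{10}\quad\text{if }\alpha=2.
\end{equation}
Suppose that $L\geq w$, and cut the genome into \emph{windows} with lengths in $[w,2w]$. We assume that we are told which window each column lies in. The \emph{classes} of a window $U$ are the maximal sets of samples whose rows are identical on $U$. Put
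\begin{align*}
\mathcal C_U&=\{\text{classes of }U\text{ which are not columns of }U\},\\
\mathcal A_U&=\{A_v: v\text{ is a visible recombination with }x_v\in U\}.
\end{align*}
The collections $\mathcal C_U$ can be computed in time linear in the size of the matrix. Let $R_{\min}$ be the parsimony score in the sense of \cite{Hei93}: the least number of prune and regraft moves in a sequence of trees in which the columns of $D$ occur, in order, as clades.

\begin{thm}\label{thm:recover}
Let $\Lambda$ be SRV$(\alpha)$ with $\alpha\in(1,2]$, let $\rho,\theta>0$ and suppose that $L\geq w$. Then as $n\to\infty$,
\[
\E\sum_U|\mathcal A_U|\sim\E R,\qquad \E\sum_U|\mathcal C_U\,\triangle\,\mathcal A_U|=o(\E R),\qquad \E|R-R_{\min}|=o(\E R).
\]
\end{thm}

So in large samples almost every recombination event is detectable, with no error in its set of descendants.

Several ideas in the proofs are borrowed. The use of long matches to find close relatives is standard in statistical genetics \cite{LS03,Dur14}. Treating breakpoints as inherited markers goes back to Fisher's junctions \cite{Fis54}, and Lemma \ref{lemma:haplo} is a form of the haplotype bound of Myers and Griffiths \cite{MG03}. We do not use the limit theorems of \cite{Sen17}. We need only bounds at the same scale, which we prove directly.

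\subsection{Directions for further research}
Our results are of first order only. Our codes spend about $\log\log n$ per event beyond the main term, so the convergence may be slow, and the next term would be worth finding. We also do not know an efficient code which attains $H(D)$.

The proofs break down at $\alpha=1$. For the Bolthausen--Sznitman coalescent the shared stretches have only logarithmic length, and we expect the answer to depend on $\theta/\rho$. Diploid models with large families lead to simultaneous mergers \cite{BBE13}, which we do not treat.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the estimates near time zero and two combinatorial lemmas. We prove Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:recover} in Section \ref{sec:recover}.

\section{The graph near time zero}\label{sec:prelim}

Throughout, $\beta=\alpha-1$ and $\lambda=\log n$. The constants $c,C>0$ depend only on $\Lambda,\rho,\theta$ and may change from line to line. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $n\to\infty$, uniformly in the other parameters.

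We write $B_x(j,t)$ for the closed ball of radius $t$ around $j$ for $\delta_x$. For $j\geq2$ let
\[
e_j(x)=\min_{i<j}\delta_x(i,j),\qquad p_x(j)=\min B_x(j,e_j(x)),\qquad t_j=\lambda j^{-\beta}.
\]
Thus $e_j$ is the external branch length of $j$ in the subsample $[j]$. The sample $p_x(j)$ is smaller than $j$, and it is determined by $T_x$. Left limits in the locus are denoted by $x-$, and we drop the locus when it plays no role.

Two lineages \emph{agree} on a set $W\subset[0,L]$ if, for every $z\in W$, their $z$-lineages carry the same mutations with locus $z$. We use two standard properties of the graph.
\begin{itemize}
\item \emph{Consistency.} Any set of lineages present at time $u$ generates, independently of the past, an ancestral recombination graph with the same parameters.
\item \emph{Poisson property.} Given the $x$-lineages of the samples, the marks lying on them form a Poisson process of intensity $\rho+\theta$ per unit of time and of genome.
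\end{itemize}
If a stretch of an $x$-lineage carries no recombination with locus between $x$ and $z$, then the $z$-lineage started at its lower end follows it. Hence for an interval $W$ with left end $x$,
\begin{equation}\label{eq:agree}
\P(i\text{ and }j\text{ do not agree on }W\mid x\text{-lineages})\leq2(\rho+\theta)|W|\,\delta_x(i,j).
\end{equation}

\subsection{Balls and matches}

\begin{lemma}\label{lemma:one}
The following hold at any fixed locus.
\begin{enumerate}
\item[(i)] $\P(e_j>t)\leq C(j^\beta t)^{-s}$, where $s=1/\beta$ if $\alpha<2$ and $s=2$ if $\alpha=2$. Moreover $\E e_j\asymp j^{-\beta}$, with $\E e_j=2/j$ if $\alpha=2$, and $\ell_n=\sum_{j=2}^n\E e_j+O(1)$.
\item[(ii)] For $i\leq J\leq n$ and $M\geq1$, we have $\P(|B(i,t)\cap[J]|>M)\leq Ct(J/M)^\beta$.
\item[(iii)] W.h.p.\ no sample belongs to more than $\lambda^2$ clades.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda[0,y]\asymp y^{1-\beta}$ on $(0,1]$. When there are $k$ other blocks, a given block therefore takes part in a merger at rate
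\[
\kappa_k\leq\int\min(k,1/p)\,\Lambda(dp)\leq Ck^\beta.
\]
When there are $b\geq2$ blocks, their number decreases at rate at least $cb^2\Lambda[0,1/b]\geq cb^\alpha$, as one sees by counting binary mergers only. (This also shows that the whole graph, which grows at rate $\rho Lb$, reaches a single lineage almost surely. No later mark is visible.)

Let $N(t)$ be the number of blocks at time $t$, for any initial number. Jensen's inequality gives $\frac{d}{dt}\E[N-1]\leq-c\,\E[N-1]^{1+\beta}$, so
\begin{equation}\label{eq:N}
\E[N(t)-1]\leq Ct^{-1/\beta}.
\end{equation}
If $\alpha=2$, the drift of $N(N-1)$ is $-N(N-1)^2$, and the same argument gives $\E[N(t)(N(t)-1)]\leq Ct^{-2}$.

(i) Start from $j$ samples. By exchangeability $j\P(e_j>t)$ is the mean number of singletons at time $t$, which is at most $2\E[N(t)-1]$. This gives the tail bound for $\alpha<2$. If $\alpha=2$ and $N(t)=k$, then $j$ is a singleton with probability
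\[
\prod_{b=k+1}^j(1-2/b)=\frac{k(k-1)}{j(j-1)}.
\]
This gives the tail bound and also $\E e_j=2/j$, as in \cite{FL93}. In both cases $s>1$, so $\E e_j\leq Cj^{-\beta}$, while $\E e_j\geq1/\kappa_{j-1}$. The total length is $\sum_je_j$ plus the height of the tree, and the height has bounded mean by the estimates on $N$.

(ii) We may assume that $M$ is an integer smaller than $J$. Suppose that the ball contains at least $M$ of the other $J-1$ samples. By exchangeability it then meets a fixed set of $k=\min(\lceil J/M\rceil,J-1)$ of them with probability at least $1-e^{-1}$. The probability that it meets this set is $\P(e_{k+1}\leq t)\leq\kappa_kt$.

(iii) Let $d_i$ be the number of mergers involving the block of $i$, so that $i$ lies in $d_i+1$ clades. The compensator $Q=\int_0^\infty\kappa_{N(t)-1}\,dt$ is the same for all $i$, and $\E\exp(d_i-(e-1)Q)\leq1$. Hence $\E\max_id_i\leq(e-1)\E Q+\lambda$. Any two blocks merge at rate one, so $\E[N(t)-1]\leq ne^{-t}$. Together with \eqref{eq:N} this gives
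\[
\E Q\leq C\int_0^\infty\min\{t^{-1},n^\beta e^{-\beta t}\}\,dt\leq C\lambda,
\]
and Markov's inequality finishes the proof.
\end{proof}

Samples which agree on a long set must be close at most of its loci. The next lemma uses this to count them, without any estimate on the dependence between loci.

\begin{lemma}\label{lemma:match}
Let $J\leq n$ and let $W\subset[0,L]$ have measure $|W|>0$. W.h.p.\ at most $C\lambda^{3/\beta}(1+J|W|^{-1/\beta})$ samples in $[J]$ agree on $W$ with a given $j\in[J]$.
\end{lemma}

\begin{proof}
Given the graph without its mutations, $i$ agrees with $j$ on $W$ with probability $\exp(-2\theta\int_W\delta_z(i,j)\,dz)$. So w.h.p.\ this integral is at most $\lambda^2$ for every $i$ which agrees with $j$. Each such $i$ then lies in $B_z(j,r)$, where $r=2\lambda^2/|W|$, for at least half of the loci $z\in W$.

Let $M=\max\{1,J(\lambda r)^{1/\beta}\}$ and call $z$ bad if $|B_z(j,r)\cap[J]|>M$. By Lemma \ref{lemma:one}(ii) each $z$ is bad with probability $O(1/\lambda)$. Hence w.h.p.\ the bad loci fill at most a quarter of $W$. Integrating $|B_z(j,r)\cap[J]|$ over the other loci shows that at most $4M$ samples agree with $j$.
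\end{proof}

We shall often need to know that a lineage which has just appeared is unpredictable. Fix a time $u$, and declare some of the lineages present to be \emph{new} and the others \emph{old}. Let $\F$ be the $\sigma$-algebra generated by the graph up to time $u$ and by the marked subgraph ancestral to the old lineages.

By consistency we may add further new lineages at time $u$, so that there are $M$ of them. They generate a graph with $M$ samples, and they are exchangeable given $\F$. Consequently, if a symmetrically defined property can hold for at most $K$ of them, it holds for the first with probability at most $K/M$.

\begin{lemma}\label{lemma:new}
Suppose that there is one new lineage.
\begin{enumerate}
\item[(i)] Let $W$ be an interval of length $\lambda^4$. W.h.p.\ the new lineage does not agree on $W$ with a given $\F$-measurable old lineage.
\item[(ii)] Let some old lineages carry distinct $\F$-measurable integer labels. Let $u+\sigma$ be the first time at which the $x$-lineage of the new lineage meets that of a labelled one, and let $\tau$ be the least label it meets then. If $j\leq n$ and $\Hh$ is an $\F$-measurable set of at most $j\lambda^{-3/\beta}$ labels, then $\P(\tau\in\Hh,\ \sigma\leq t_j)\to0$ uniformly.
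\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $M=\lceil\lambda^{4/\beta}\rceil$. By Lemma \ref{lemma:match}, w.h.p.\ the first new lineage agrees with at most $K=C\lambda^{3/\beta}$ new lineages. At most $K$ new lineages have this property and also agree with the given old one. Finally $K/M\to0$.

(ii) Take $M=j$ and $K=\lambda^{2/\beta}$. By Lemma \ref{lemma:one}(ii), with probability $1-O(1/\lambda)$ the first new lineage has merged by time $u+t_j$, at locus $x$, into a block of at most $K$ new lineages. New lineages with $\sigma\leq t_j$ and the same value of $\tau$ lie in one such block. So at most $K|\Hh|$ of them have a block of at most this size, $\sigma\leq t_j$ and $\tau\in\Hh$. Finally $K|\Hh|/M\leq\lambda^{-1/\beta}$.
\end{proof}

\subsection{Moves and codes}

The restriction of a tree to a set of samples consists of the non-empty intersections of its clades with that set. We say that $T'$ is obtained from $T$ by a \emph{move} of $A\neq[n]$ if $A$ is a clade of both trees, and the two trees have the same restrictions to $A$ and to its complement $A^c$. This is what happens at a visible recombination.

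Write the smallest clade of $T'$ strictly containing $A$ as a disjoint union $A\cup A'$. Then $A'$ is a clade of the restriction of $T$ to $A^c$. The tree $T'$ is determined by $T$, $A$, $A'$ and one bit, which records whether $A'$ is a clade of $T'$. We call $\min A'$ the \emph{partner} of the move.

\begin{lemma}\label{lemma:haplo}
Consider a sequence of trees obtained by $r$ moves, and $s$ sets each of which is a clade of some tree in the sequence. These sets divide $[n]$ into at most $1+r+s$ classes.
\end{lemma}

\begin{proof}
Say that a set \emph{cuts} another if it meets it without containing it. We go through the sequence and maintain a partition, initially trivial, such that each clade of the current tree cuts at most one part.

Given a clade $A$, split the part $P$ that it cuts, if there is one, into $P\cap A$ and $P\setminus A$. The property is preserved, because a clade which cuts $P\cap A$ lies inside $A$. It is also preserved if $A$ is now moved. Indeed, a clade of the new tree either is an old clade inside $A$, or does not cut $A$ and coincides with an old clade outside $A$.

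We perform one such split for each move and for each of the $s$ sets. The final partition has at most $1+r+s$ parts and refines the classes.
\end{proof}

\begin{lemma}\label{lemma:code}
Suppose that $X$ is a function of $Y$ and of integers $r_1,\dots,r_k\in[n]$, where $k$ is a function of $Y$. Then $H(X\mid Y)\leq\E\sum_{i\leq k}(\log r_i+\log(1+\lambda))$.
\end{lemma}

\begin{proof}
Apply Gibbs' inequality with the weights $1/(r(1+\lambda))$ on $[n]$, whose sum is at most one.
\end{proof}

In our applications $r_i$ is the rank of an object in a list computed from $Y$ and $r_1,\dots,r_{i-1}$, and we call $\log r_i$ its \emph{cost}. Every cost is at most $\lambda$, so it will be enough to bound ranks with high probability.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $Z$ be the list obtained by interleaving $G$ and $D$ in the order of the loci. It consists of $T_0$ followed by one entry for each visible mark. Let $Y$ be the two-letter word which records the types of these marks. Then $Z$ and $(G,D,Y)$ determine each other. Gibbs' inequality with the weights $3^{-|Y|-1}$ gives
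\begin{equation}\label{eq:word}
H(Y)\leq(1+\E R+\E S)\log3=O(V).
\end{equation}

\subsubsection*{Outline of the proof}
We compute the entropy of $T_0$, with and without the data, in Proposition \ref{prop:first}. We treat the rest of $Z$ without the data in Proposition \ref{prop:prior}, and with the data in Proposition \ref{prop:post}.

For upper bounds we give explicit codes, in which candidates are ranked by the lengths of their matches. For lower bounds we use the chain rule and show that no short list is likely to contain the next entry. Without the data this follows from Lemma \ref{lemma:new}. With the data it follows by sliding a breakpoint. Both directions need a description of the graph as seen from a typical mark, and we begin with this.

\subsection{A typical mark}

The \emph{index} of a visible mark $v$ is $j(v)=\min A_v$. A mark at time $u$ and locus $x$ has index $j\geq2$ exactly when it lies on the $x$-lineage of $j$ and $u<e_j(x)$.

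Define a probability measure $\P_{j,x}$ as follows. Choose a time $u$ and the graph up to time $u$ according to
\[
\mathbf 1\{u<e_j(x)\}\,du\,d\P\big/\E e_j.
\]
Insert a recombination $v$ with locus $x$ on the $x$-lineage of $j$ at time $u$, and then continue with the usual dynamics. Writing $\omega$ for the marked graph, the compensation formula gives, for $\phi\geq0$,
\begin{equation}\label{eq:palm}
\E\sum_{v\text{ recombination of index }j}\phi(\omega,v)=\rho\,\E[e_j]\int_0^L\E_{j,x}[\phi(\omega,v)]\,dx.
\end{equation}
The same formula holds for mutations, with $\theta$ in place of $\rho$ and a mutation inserted. We use the notation $\P_{j,x}$ in both cases. Given $u$ and the $x$- and $(x-)$-lineages, the marks other than $v$ still have the Poisson property.

The \emph{left side} of the graph consists of the $z$-lineages of the samples for $z<x$, together with the marks on them with locus less than $x$. The \emph{right side} is defined in the same way, and neither includes $v$. The left side does not use the right parent of $v$. By consistency, its law under $\P_{j,x}$ is therefore its usual law biased by $e_j(x-)$. The same holds on the right with $e_j(x)$. By Lemma \ref{lemma:one}(i), $j^\beta e_j$ is bounded in $L^q$ for some $q>1$. H\"older's inequality now gives
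\begin{equation}\label{eq:contig}
\P_{j,x}(E)\leq C\,\P(E)^c\qquad\text{for every event $E$ which depends on one side only.}
\end{equation}

Let $j_0=n/\lambda$ if $\alpha<2$ and $j_0=\exp(\sqrt\lambda)$ if $\alpha=2$. We say that a property holds for \emph{almost all} marks if the expected number of visible marks for which it fails is $o(V)$. By Lemma \ref{lemma:one}(i) and \eqref{eq:palm}, almost all marks have index at least $j_0$. It therefore suffices to prove a property w.h.p.\ under $\P_{j,x}$, for $j_0\leq j\leq n$ and for $x$ outside a set of measure $o(L)$. The same two facts give
\begin{equation}\label{eq:logj}
\E\sum_{v\text{ visible recombination}}\log j(v)=(m\rho+o(1))V\lambda,
\end{equation}
and likewise for mutations with $\theta$ in place of $\rho$.

\begin{lemma}\label{lemma:typical}
Let $j_0\leq j\leq n$ and $y\in\{x-,x\}$. The following hold w.h.p., under $\P$ and under $\P_{j,x}$.
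\begin{enumerate}
\item[(i)] We have $e_j(y)\leq t_j$ and $\sum_ie_i(y)\leq\lambda\ell_n$, and no sample lies in more than $\lambda^2$ clades of $T_y$.
\item[(ii)] The union of the $y$-lineages of $B_y(j,t_j)$ up to time $t_j$ has length at most $\lambda^Ct_j$. At most $\lambda^C$ samples $i$ satisfy $p_y(i)=j$.
\end{enumerate}
Moreover, if $v$ is a recombination, then w.h.p.\ under $\P_{j,x}$ its partner is at most $\lambda^2j$.
\end{lemma}

\begin{proof}
By \eqref{eq:contig} it suffices to prove (i) and (ii) under $\P$. Part (i) follows from Lemma \ref{lemma:one} and Markov's inequality.

Suppose that $\alpha<2$, so that $n\leq\lambda j$. The claim about the partner is then trivial. By Lemma \ref{lemma:one}(ii), w.h.p.\ $|B_y(j,t_j)|\leq\lambda^{3/\beta}$. If $p_y(i)=j$ then $\delta_y(i,j)<e_j(y)\leq t_j$, so $i$ lies in this ball. This proves (ii).

Suppose that $\alpha=2$. The mean number of blocks at time $s<t_j$ which are contained in $B_y(j,t_j)$ is at most $1+t_j\E[N(s)-1]$. So the length in (ii) has mean at most $t_j(1+\ell_n)\leq C\lambda t_j$. Mergers are binary, so the second bound in (ii) follows from (i).

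For the partner, let $s=1/(\lambda j)$ and $J=\lfloor\lambda^2j\rfloor$. We have $\P_{j,x}(u<s)\leq s/\E e_j\to0$. Under $\P$, the mean number of mergers after time $s$ between the block of $j$ and a block disjoint from $[J]$ is at most
\[
\int_s^\infty\sum_{i>J}\P(e_i>r)\,dr\leq\frac{C}{Js}\to0.
\]
Applying \eqref{eq:contig} on the right side completes the proof.
\end{proof}

We shall compare samples on intervals of length
\[
w_j=\min\{j^\beta\lambda^{-2},\,L/\lambda\}.
\]
Since $w_jt_j\leq1/\lambda$, \eqref{eq:agree} shows that a sample within distance $t_j$ of $j$ at locus $x$ w.h.p.\ agrees with $j$ on $(x,x+w_j]$. On the other hand, by Lemma \ref{lemma:match}, w.h.p.
\begin{equation}\label{eq:list}
\#\{i\leq\lambda^2j:\ i\text{ agrees with }j\text{ on }(x,x+w_j]\}\leq n^{1-g+o(1)}.
\end{equation}

\subsection{The first tree}

\begin{prop}\label{prop:first}
We have $H(T_0)=(1+o(1))n\lambda$ and $H(T_0\mid D)=(1-g+o(1))n\lambda$.
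\end{prop}

\begin{proof}
Build $T_0$ by inserting the samples in increasing order. To insert $j$ we specify $p_0(j)$, a clade of the current tree containing $p_0(j)$, and one bit. By Lemma \ref{lemma:one}(iii) the clade w.h.p.\ costs at most $2\log\lambda$. Lemma \ref{lemma:code} therefore gives $H(T_0)\leq(1+o(1))n\lambda$.

Given $D$, list the samples $i<j$ in decreasing order of the number of initial columns on which they agree with $j$. W.h.p.\ $e_j\leq t_j$ and $p_0(j)$ agrees with $j$ on $(0,w_j]$. By \eqref{eq:list} it then has rank at most $n^{1-g+o(1)}$. Hence $H(T_0\mid D)\leq(1-g+o(1))n\lambda$.

For the lower bound on $H(T_0)$, consider the conditional law of $p_0(j)$ given $p_0(2),\dots,p_0(j-1)$. It has at most $j\lambda^{-3/\beta}$ atoms of mass greater than $\lambda^{3/\beta}/j$. Apply Lemma \ref{lemma:new}(ii) at time $0$, with $[j-1]$ old and $j$ new. It shows that w.h.p.\ $p_0(j)$ is not one of these atoms. So its conditional entropy is at least $(1-o(1))\lambda$ for $j\geq n/\lambda$, and the chain rule gives $H(T_0)\geq(1-o(1))n\lambda$.

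Since $H(T_0\mid D)\geq H(T_0)-H(D)$, it remains to prove that $H(D)\leq(g+o(1))n\lambda$ when $g<1$. In this case $V=o(n)$. Let $a(i)$ be the least sample with the same row as $i$, and let $J=\lceil(\lambda^2L)^{1/\beta}\rceil=n^{g+o(1)}$.

For $i>J$, the distance from $i$ to $[J]$ at locus $0$ has the law of $e_{J+1}$. W.h.p.\ it is at most $\lambda J^{-\beta}\leq1/(\lambda L)$. By \eqref{eq:agree}, w.h.p.\ $a(i)\leq J$. Lemma \ref{lemma:code} now gives $H(a)\leq(g+o(1))n\lambda$.

By Lemma \ref{lemma:haplo} the function $a$ takes at most $1+R+S$ values, and $D$ is determined by $a$ and its rows at these values. These rows are determined by $Y$ and by the restrictions to these samples of the first tree, the $R$ moves and the $S$ mutated clades. Given $a$ and $Y$ there are at most $n^{C(1+R+S)}$ possibilities. Thus $H(D\mid a,Y)=O(V\lambda)=o(n\lambda)$, and \eqref{eq:word} finishes the proof.
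\end{proof}

\subsection{The marks without the data}

\begin{prop}\label{prop:prior}
We have $H(G\mid T_0)=(2m\rho+o(1))V\lambda$ and $H(Z\mid T_0)=(m(2\rho+\theta)+o(1))V\lambda$.
\end{prop}

\begin{proof}
Given the current tree, we describe a move by five items: its index $j$, the clade $A$ among those containing $j$, its partner $k$, the set $A'$ among the restricted clades containing $k$, and one bit. By Lemma \ref{lemma:typical}, almost all moves cost at most $2\log j+O(\log\lambda)$. A mutation is described by the first two items, and almost all mutations cost at most $\log j+O(\log\lambda)$. Lemma \ref{lemma:code}, \eqref{eq:word} and \eqref{eq:logj} give
\begin{equation}\label{eq:upper}
H(G\mid T_0)\leq(2m\rho+o(1))V\lambda,\qquad H(Z\mid G)\leq(m\theta+o(1))V\lambda.
\end{equation}
The two entropies in \eqref{eq:upper} add up to $H(Z\mid T_0)$. It therefore suffices to prove the lower bound for $H(Z\mid T_0)$.

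Write $Z=(Z_0,Z_1,\dots)$, ending with a stop symbol. If $z_0=T_0$ and $z_1,\dots,z_i$ are the entries with locus less than $x$, let $\pi_x$ be the law of $Z_{i+1}$ given $Z_0=z_0,\dots,Z_i=z_i$. This is a function of the left side at $x$. By the chain rule,
\begin{equation}\label{eq:chain}
H(Z\mid T_0)\geq\E\sum_{v\text{ visible}}-\log\pi_{x_v}(\text{entry of }v).
\end{equation}
Let $\pi_x(j)$ be the total mass of the entries with index $j$. Let $\pi_x(j,k)$ be the total mass of the moves with index $j$ and partner $k$.

By \eqref{eq:palm} and the description of the left side, the expected number of marks with $j\geq j_0$, $e_j(x-)\leq t_j$ and $\pi_x(j)>\lambda^2/j$ is at most
\[
(\rho+\theta)\int_0^L\sum_jt_j\,\P\big(\pi_x(j)>\lambda^2/j\big)\,dx
\leq(\rho+\theta)\int_0^L\sum_j\frac{j^{1-\beta}}{\lambda}\,\E\pi_x(j)\,dx
\leq\frac{CLn^{1-\beta}}{\lambda}.
\]
This is $o(V)$. Hence $\pi_x(j)\leq\lambda^2/j$ for almost all marks.

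Now let $v$ be a recombination and work under $\P_{j,x}$. Declare the right parent of $v$ to be new and all other lineages at time $u$ to be old. The set
\[
\Hh=\{k:\pi_x(j,k)>\pi_x(j)\lambda^{3/\beta}/j\}
\]
is $\F$-measurable and has at most $j\lambda^{-3/\beta}$ elements. Label the $x$-lineages of the samples outside $A_v$, at time $u$, by the least sample that each carries. In the notation of Lemma \ref{lemma:new}(ii), $\tau$ is then the partner of $v$, and $\sigma\leq e_j(x)$. So w.h.p.\ the partner $k$ is not in $\Hh$, and $\pi_x(j,k)\leq\lambda^C/j^2$ for almost all recombinations.

All terms in \eqref{eq:chain} are non-negative. We have shown that almost all of them are at least $\log j-O(\log\lambda)$ for mutations, and at least $2\log j-O(\log\lambda)$ for recombinations. The lower bound follows from \eqref{eq:logj}.
\end{proof}

\subsection{The marks with the data}

The next proposition is the heart of the proof. Immediately after a recombination, the sample $j$ stops resembling its former neighbour and starts a long match with its partner. The first effect places $j$ in a list of about $\ell_n$ candidates, and the second almost identifies the partner.

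\begin{prop}\label{prop:post}
If $\gamma\geq\beta$, then $H(Z\mid T_0,D)=((2-\alpha)\rho+o(1))V\lambda$.
\end{prop}

\begin{proof}[Proof of the upper bound]
By \eqref{eq:word} we may also condition on $Y$. We then know which columns lie to the right of each recombination, and only the moves remain to be described. We use the five items of the previous proof, but we list the candidates for $j$ and $k$ differently. We work under $\P_{j,x}$ with $x\leq L-\max\{\lambda^4,L/\lambda\}$, which excludes a set of loci of measure $o(L)$.

\emph{The index.} The current tree determines $p(i):=p_{x-}(i)$ for all $i\geq2$. List the samples $i$ according to the first column to the right of $v$ which separates $i$ from $p(i)$, earliest first. Put the remaining samples last. Let $W=(x,x+\lambda^4]$.

We claim that w.h.p.\ $j$ and $p(j)$ do not agree on $W$. Declare the right parent of $v$ new and all other lineages old. Let $h$ be the lineage occupied at time $u$ by the $x$-lineage of $p(j)$. It is old, and it is $\F$-measurable because it is determined by the left side and the graph up to time $u$. By Lemma \ref{lemma:new}(i), w.h.p.\ the right parent does not agree with $h$ on $W$.

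Also $u\leq t_j$ w.h.p., and $\lambda^4t_j\to0$. So w.h.p.\ the $x$-lineages of $j$ and $p(j)$ carry no recombination with locus in $W$ before time $u$. On this event, for every $z\in W$, their $z$-lineages pass through the right parent and $h$ respectively. The claim follows.

The rank of $j$ is thus at most the number of $i$ which do not agree with $p(i)$ on $W$. If exactly one of $i$ and $p(i)$ lies in $A_v$, then $i=j$ or $p(i)=j$. By Lemma \ref{lemma:typical}(ii) there are at most $1+\lambda^C$ such $i$. For every other $i$ we have $\delta_x(i,p(i))=e_i(x-)$. By \eqref{eq:agree} and Lemma \ref{lemma:typical}(i), the conditional mean number of these which disagree is at most
\[
2(\rho+\theta)\lambda^4\sum_ie_i(x-)\leq C\lambda^5\ell_n.
\]
So w.h.p.\ $j$ has rank at most $\lambda^C\ell_n$, and costs $(2-\alpha+o(1))\lambda$ at most.

\emph{The partner.} List the samples $i\leq\lambda^2j$ first, in decreasing order of the number of consecutive columns to the right of $v$ on which they agree with $j$. W.h.p.\ $k\leq\lambda^2j$ and $\delta_x(j,k)\leq e_j(x)\leq t_j$. Hence w.h.p.\ $k$ agrees with $j$ on $(x,x+w_j]$. The bound \eqref{eq:list} concerns the right side only, so by \eqref{eq:contig} it holds w.h.p.\ under $\P_{j,x}$. As $g=1$, the partner costs $o(\lambda)$.

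The other three items cost $O(\log\lambda)$, and Lemma \ref{lemma:code} gives the upper bound.
\end{proof}

For the lower bound we observe that most breakpoints can be slid a short distance without changing the data. Many different recombinations could therefore have been the next one.

\begin{proof}[Proof of the lower bound]
There is nothing to prove if $\alpha=2$, so let $\alpha<2$. Define $\pi'_x$ in the same way as $\pi_x$, but conditioning also on $D$. Then \eqref{eq:chain} holds for $H(Z\mid T_0,D)$ with $\pi'_x$ in place of $\pi_x$. The set
\[
\Hh_x=\{i:\pi'_x(i)>\lambda^2/\ell_n\}
\]
has at most $\ell_n/\lambda^2$ elements. It depends only on $D$, on $T_0$ and on the entries with locus less than $x$. Since $\log(\ell_n/\lambda^2)=(2-\alpha+o(1))\lambda$, it suffices to show that $j(v)\notin\Hh_{x_v}$ for almost all recombinations.

Let $\eta=1/\lambda$. Call a recombination $v$ with index $j\geq2$ and locus $x\leq L-\eta$ \emph{movable} if the following hold.
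\begin{enumerate}
\item[(a)] The $x$-lineages of its two parents carry no mark with locus in $(x,x+\eta)$ before they merge.
\item[(b)] The $(x-)$-lineage of $j$ carries no recombination with locus in $(x,x+\eta)$ before time $e_j(x-)$.
\end{enumerate}
The two lineages in (a) merge after a time of mean one. By the Poisson property and Lemma \ref{lemma:typical}(i), almost all recombinations are movable.

Let $\phi(\omega,v)$ be the indicator that $v$ is movable and $j(v)\in\Hh_{x_v}$. Let $\omega^{v,x}$ be the graph obtained from $\omega$ by resetting the locus of $v$ to $x$. Given everything else, the loci of the recombinations are independent and uniform, and $\omega^{v,x}$ does not depend on $x_v$. Summing over all recombinations, visible or not, we obtain
\begin{equation}\label{eq:slide}
\E\sum_v\phi(\omega,v)=\frac1L\int_0^{L-\eta}\E\sum_v\phi(\omega^{v,x},v)\,dx
=\frac1\eta\int_0^{L-\eta}\E\sum_{v:\,x<x_v<x+\eta}\phi(\omega^{v,x},v)\,dx.
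\end{equation}

Fix $\omega$ and $x$, and consider a $v$ which contributes to the last sum. The graphs $\omega$ and $\omega^{v,x}$ differ only in the parent of $v$ that is taken by the loci in $[x,x_v)$. By (a), for these loci the two routes rejoin before meeting any mutation at such a locus. So the two graphs have the same data. They also have the same first tree and the same entries to the left of $x$, and hence the same set $\Hh_x$.

Let $j\in\Hh_x$ be the index of $v$ in $\omega^{v,x}$. By (b), $v$ is the only recombination of $\omega$ with locus in $(x,x+\eta)$ which lies on the $x$-lineage of $j$ before time $e_j(x)$. So different contributing $v$ give different elements of $\Hh_x$. The right hand side of \eqref{eq:slide} is therefore at most $L\ell_n/(\eta\lambda^2)=V/\lambda$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All equalities below hold up to $o((n+V)\lambda)$. Propositions \ref{prop:first} and \ref{prop:prior}, together with \eqref{eq:word}, give
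\[
H(G)=(n+2m\rho V)\lambda,\qquad H(G,D)=H(Z)=\big(n+m(2\rho+\theta)V\big)\lambda.
\]
Next, \eqref{eq:word} and Propositions \ref{prop:first} and \ref{prop:post} give
\[
H(G\mid D)=H(T_0\mid D)+H(Z\mid T_0,D)=\big((1-g)n+(2-\alpha)\rho V\big)\lambda
\]
when $\gamma\geq\beta$. This remains true when $\gamma<\beta$, because then $V=o(n)$ and $H(Z\mid T_0,D)\leq H(Z\mid T_0)=O(V\lambda)$.

Subtract $H(G\mid D)$ from $H(G,D)$ and from $H(G)$. Since $2m-(2-\alpha)=m\alpha$ for every $\alpha\in(1,2]$, we obtain the formulas for $H(D)$ and $I(G;D)$.
\end{proof}

Corollary \ref{cor:fraction} follows, since $V=o(n)$ when $\gamma<\beta$ and $n=o(V)$ when $\gamma>\beta$.

\section{Proof of Theorem \ref{thm:recover}}\label{sec:recover}

Call a visible mark $v$ in a window $U$ \emph{clean} if $A_v$ is a class of $U$ and no other visible mark in $U$ has the same index.

\subsubsection*{Outline of the proof}
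A window is short enough that nothing else happens to the descendants of a typical mark. It is also long enough that a mosaic of two new lineages matches no other sample. Thus almost every mark produces a class of its own. By Lemma \ref{lemma:haplo} there is then almost no room for other classes.

\begin{lemma}\label{lemma:clean}
Almost all marks are clean.
\end{lemma}

\begin{proof}
Fix $\xi>0$. We work under $\P_{j,x}$, where $j\geq j_0$ and $x$ is at distance at least $2\xi w$ from both ends of its window $U$. The excluded loci have measure at most $4\xi L$, so we can let $\xi\to0$ at the end.

By \eqref{eq:w} we have $w\lambda^Ct_j\to0$. By Lemma \ref{lemma:typical} and the Poisson property, the following event $E$ holds w.h.p. For both $y=x-$ and $y=x$, we have $e_j(y)\leq t_j$, and up to time $t_j$ the $y$-lineages of $B_y(j,t_j)$ carry no mark with locus in $U$ other than $v$.

On $E$, every locus of $U$ follows these lineages on its own side of $x$. In particular all members of $A_v$ agree on $U$. Also, for $z\in U$, the $z$-lineage of $j$ follows them until it meets a smaller sample. So $v$ is the only mark in $U$ with index $j$. If $v$ is a mutation, it separates $A_v$ from all other samples, and we are done.

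Suppose that $v$ is a recombination. We must show that w.h.p.\ no sample outside $A_v$ agrees with $j$ on $U$. Let $W_0$ be the set of $z\in U$ such that the $z$-lineage of some sample outside $A_v$ passes through $v$. This set is determined by the graph up to time $u$.

If $E$ holds and $z\in W_0$, then there is an $i$ with $\delta_z(i,j)\leq u<\delta_x(i,j)$. Hence, before time $t_j$, the $z$-lineages of $B_z(j,t_j)$ carry a recombination other than $v$ with locus between $x$ and $z$. For fixed $z$ this event depends on one side only. It has $\P$-probability $o(1)$, by Lemma \ref{lemma:typical}(ii) at the locus $z$. From \eqref{eq:contig} and Fubini's theorem we get $\E_{j,x}[|W_0|;E]=o(w)$. So w.h.p.\ the parts $W^-$ and $W^+$ of $U\setminus W_0$ to the left and right of $x$ both have measure at least $\xi w$.

Declare the two parents of $v$ new and all other lineages at time $u$ old. The \emph{pattern} of a sample outside $A_v$ is the set of mutations with locus in $W^-\cup W^+$ that it inherits. These patterns are $\F$-measurable, by the definition of $W_0$. By Lemma \ref{lemma:haplo}, the number of different patterns is at most one plus the number of visible marks in $U$. By Markov's inequality and \eqref{eq:contig}, applied on each side, this is w.h.p.\ at most $\lambda w\ell_n$.

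On $E$, if a sample outside $A_v$ agrees with $j$ on $U$, then the left parent of $v$ has its pattern on $W^-$ and the right parent has its pattern on $W^+$. Add new lineages until there are $M=\lceil w^{1/\beta}\rceil$ of them. Apply Lemma \ref{lemma:match} conditionally on the graph up to time $u$. W.h.p.\ the left parent agrees on $W^-$, and the right parent on $W^+$, with at most $K=C_\xi\lambda^{3/\beta}$ new lineages.

For each pattern, at most $K^2$ ordered pairs of new lineages satisfy these two bounds and match the pattern on $W^-$ and $W^+$ respectively. By exchangeability given $\F$, the probability that a sample outside $A_v$ agrees with $j$ on $U$ is at most
\[
o(1)+\frac{\lambda w\ell_nK^2}{M(M-1)}.
\]
The fraction is $O(\lambda^{-2})$ when $\alpha=2$, and at most $n^{-\beta/2+o(1)}$ when $\alpha<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recover}]
Let $R_U$ and $S_U$ count the visible recombinations and mutations in the window $U$. Let $b_U$ be the number of these marks which are not clean, and let $K_U$ be the number of classes. There are at most $L/w=o(V)$ windows, so Lemma \ref{lemma:clean} gives
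\begin{equation}\label{eq:bad}
\E\sum_U(1+b_U)=o(V).
\end{equation}
Clean marks have distinct indices, and so they give distinct classes. Together with Lemma \ref{lemma:haplo} this shows that
\begin{equation}\label{eq:classes}
R_U+S_U-b_U\leq K_U\leq1+R_U+S_U,\qquad R_U-b_U\leq|\mathcal A_U|\leq R_U.
\end{equation}

The class of a clean recombination is not a column of $U$, since such a column would come from a mutation with the same index. Hence $|\mathcal A_U\setminus\mathcal C_U|\leq b_U$. A class in $\mathcal C_U\setminus\mathcal A_U$ comes from no clean mark, and by \eqref{eq:classes} there are at most $1+b_U$ such classes. The first two assertions now follow from \eqref{eq:bad}.

The true sequence of trees shows that $R_{\min}\leq R$. Conversely, take any sequence of trees in which the columns occur in order. By Lemma \ref{lemma:haplo} it makes at least $K_U-S_U-1$ moves between the first and the last column of $U$. Summing over the windows and using \eqref{eq:classes}, we get
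\[
R_{\min}\geq R-\sum_U(1+b_U),
\]
and \eqref{eq:bad} gives the last assertion.
\end{proof}

\end{document}
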